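\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title[The order Banach-Saks property]{The order Banach-Saks property in rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the order Banach-Saks property among all rearrangement invariant spaces on $[0,1]$, and its weak version among the separable ones. In particular, an Orlicz space has the order Banach-Saks property if and only if the conjugate Orlicz function satisfies the $\Delta_2$-condition. This answers questions of Delbaen and Owari and of Tantrawan, Leung and Gao. We also determine which Marcinkiewicz spaces have the property; weak $L^p$ does not. Finally, we show that the Banach-Saks property does not imply its order counterpart.
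\end{abstract}

\maketitle

\section{Introduction}

The Ces\`aro sequence of a sequence $\{f_n\}$ consists of the means $\bar f_n=\frac1n\sum_{k=1}^nf_k$. The Banach-Saks property ($BSP$) asks that every bounded sequence have a subsequence whose means converge in norm. In a function space one may ask instead for a.e.-convergence, and Koml\'os' theorem \cite{Ko} provides it for sequences bounded in $L^1$. The subject of this paper is order convergence, that is, a.e.-convergence together with domination by a single member of the space. The following properties were introduced by Tantrawan, Leung and Gao \cite{TLG}.

\begin{definition}\label{def}
Let $X$ be a Banach function space with associate space $X'$. Consider the requirement that a sequence have a subsequence whose Ces\`aro sequence order converges in $X$. Then $X$ has
\begin{enumerate}[$(1)$]
\item the order Banach-Saks property ($oBSP$) if every norm bounded sequence meets this requirement;
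\item $w$-$oBSP$ if every weakly null sequence meets it;
\item $X'$-$oBSP$ if every norm bounded $\sigma(X,X')$-null sequence meets it.
\end{enumerate}
\end{definition}

Thus $oBSP\Rightarrow X'\text{-}oBSP\Rightarrow w\text{-}oBSP$. The closest earlier work concerns an Orlicz space $L^\varphi$ with conjugate function $\psi$. Assuming the $\Delta_2$-condition on $\psi$, Delbaen and Owari \cite[Theorem 3.6]{DO} obtained order convergent means for bounded sequences that converge in measure. They asked whether convergence in measure can be dropped. In \cite[Theorem 3.1]{TLG}, the three properties are shown to be equivalent for $L^\varphi$, and equivalent to a property $(H)$ of weakly null sequences in the Orlicz heart. It is also shown there that $\psi\in\Delta_2$ is necessary, and that $\varphi,\psi\in\Delta_2$ is sufficient. The gap between these conditions is left open, as is the question whether $BSP$ implies $oBSP$. For general rearrangement invariant (r.i.) spaces, \cite[Theorem 2.7]{TLG} gives sufficient conditions that include $p$-convexity and a finite upper Boyd index.

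We prove that $L^\varphi$ has $oBSP$ exactly when $\psi\in\Delta_2$. This suggests that an r.i.\ space should have $oBSP$ exactly when it is monotonically complete, its lower Boyd index exceeds $1$, and its disjoint sequences have the property. Such a statement would parallel the theorem of Dodds, Semenov and Sukochev \cite{DSS} on norm convergence. We show that it is true for separable spaces but false in general, and we find the characterization that holds for all r.i.\ spaces.

The paper is arranged as follows. Section 2 leads to the main result, Theorem \ref{main}, which characterizes $oBSP$ for arbitrary r.i.\ spaces. Section 3 reduces all three properties to conditions on disjoint sequences, for separable spaces and for monotonically complete spaces with a special modular. Section 4 treats Orlicz and Marcinkiewicz spaces (Theorems \ref{orlicz} and \ref{marc}). Section 5 separates $BSP$ from $oBSP$ and shows that no condition in Theorem \ref{main} is redundant. The two weak properties are not characterized for every nonseparable space. For general monotonically complete spaces we obtain only necessary conditions and a reduction (Propositions \ref{necB} and \ref{necT}, Corollary \ref{reduction}).

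\subsection{Definitions and standard facts}
Throughout, $X$ is an r.i.\ Banach function space on $[0,1]$; the Fatou property is not part of the definition. We write $|A|$ for Lebesgue measure, $f^*$ for the decreasing rearrangement of $|f|$, and $f^{**}=Pf^*$, where $Pf(t)=\frac1t\int_0^tf$ is the Hardy operator. ``Decreasing'' means nonincreasing. The order continuous part of $X$ is $X_a$, and $X$ is separable if and only if $X=X_a$. We call $X$ \emph{monotonically complete} if it contains the supremum of each norm bounded increasing sequence in $X_+$.

For $s>0$, let $D_sf(t)=f(t/s)$ if $t\le\min\{1,s\}$, and $D_sf(t)=0$ otherwise. These operators are bounded on $X$, and the Boyd indices are
\[
p_X=\lim_{s\to\infty}\frac{\log s}{\log\|D_s\|},\qquad q_X=\lim_{s\to0}\frac{\log s}{\log\|D_s\|}.
\]
We use the following facts; see \cite{BS,LT,MN}.
\begin{enumerate}[(F1)]
\item The space $X''$ has the Fatou property: if $0\le f_n\uparrow f$ and $\sup_n\|f_n\|<\infty$, then $f\in X''$ and $\|f_n\|\uparrow\|f\|$. If $g\in X''$ and $f^{**}\le g^{**}$, then $f\in X''$ and $\|f\|\le\|g\|$. The inequality $f^{**}\le g^{**}$ holds if and only if $\int(|f|-\lambda)_+\le\int(|g|-\lambda)_+$ for all $\lambda>0$.
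\item If $X$ is monotonically complete, then $X=X''$ with equivalent norms, and \emph{we always give $X$ the norm of $X''$}. If $X$ is separable, it is isometrically the closure of $L^\infty$ in $X''$. In both cases $p_X=p_{X''}$.
\item In both cases of (F2), if $X\ne L^\infty$, then $L^\infty\subseteq X_a$ and $(X_a)^*=X'$. Hence bounded $\sigma(X,X')$-null sequences in $X_a$ are weakly null.
\item The operator $P$ is bounded on $X''$ if and only if $p_{X''}>1$. If $1<r<p_{X''}$, then $X''\subseteq L^r$ continuously and $\sum_{i\ge0}2^{-i/r}\|D_{2^i}\|_{X''\to X''}<\infty$.
\end{enumerate}

Put
\[
M_N\{f_k\}=\sup_{n\ge N}|\bar f_n|,\qquad M\{f_k\}=M_1\{f_k\}.
\]
We say that $\{f_k\}$ is \emph{Ces\`aro dominated} if $M\{f_k\}\in X$. Koml\'os' theorem states that an $L^1$-bounded sequence has a subsequence all of whose subsequences have means converging a.e.\ to one integrable function. Since $X\subseteq L^1$, it therefore suffices in Definition \ref{def} to find a Ces\`aro dominated subsequence (cf.\ \cite[Lemma 2.3]{TLG}). In particular, $L^\infty$ has all three properties.

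\section{Rearrangement invariant spaces -- general results}

For $f\in X$ and $K\geq 1$, define
\[
\theta_K(f)=\lim_{\delta\downarrow0}\big\|D_K(f^*\one_{(0,\delta)})\big\|_X .
\]
This quantity increases with $K$, and it vanishes on $X_a$. We consider three conditions on $X$.
\begin{enumerate}
\item[$(B)$] $p_X>1$.
\item[$(T)$] $\sup_{K\ge1}\theta_K(f)<\infty$ for every $f\in X$.
\item[$(C)$] Every norm bounded sequence of nonnegative \emph{decreasing} functions in $X$ has a Ces\`aro dominated subsequence.
\end{enumerate}

\subsection{Two necessary conditions}
The first proposition extends \cite[Proposition 3.2]{TLG}, which also uses independent copies of one function. The computation is in the style of \cite{Bu}.

\begin{proposition}\label{necB}
Suppose that $X$ is separable or monotonically complete. If $X$ has $w$-$oBSP$, then it satisfies $(B)$.
\end{proposition}

\begin{proof}
We may assume that $X\ne L^\infty$. Let $0\neq f\in X_a$, and let $f_k$ be independent symmetric functions with $f_k^*=f^*$. Their truncations at any fixed level form an orthogonal sequence, so $\{f_k\}$ is weakly null in $L^1$. For $w\in X'$,
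\[
\sup_k\int_{\{|w|>L\}}|f_kw|\le\int_0^{|\{|w|>L\}|}f^*w^*\longrightarrow0\qquad(L\to\infty).
\]
Thus $\{f_k\}$ is $\sigma(X,X')$-null, and it is weakly null by (F3). All its subsequences have the same joint distribution. Hence $M\{f_k\}\in X$, and $F:=\sup_k|f_k|/k\le2M\{f_k\}$ lies in $X$.

Fix $0<s<1$ and put $\lambda=f^{**}(s)/2$. Then
\[
\sum_{k\ge1}|\{|f|>k\lambda\}|\ge\frac1\lambda\int_0^1(|f|-\lambda)_+\ge\frac1\lambda\int_0^s(f^*-\lambda)=s.
\]
By independence, $|\{F>\lambda\}|\ge1-e^{-s}>s/2$. So $f^{**}(s)\le2F^*(s/2)$, and $f^{**}\in X$. Since $|Pf|\le f^{**}$, the positive operator $P$ maps $X_a$ into $X''$ and is therefore bounded there. By the Fatou property it is bounded on $X''$. Now apply (F4) and (F2).
\end{proof}

The second condition is an obstruction that appears only in nonseparable spaces. The construction uses a variant of the family of Schreier sets \cite{Sc}.

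\begin{proposition}\label{necT}
If $X$ is monotonically complete and has $w$-$oBSP$, then it satisfies $(T)$.
\end{proposition}

\begin{proof}
Suppose that $f=f^*\in X$ and $\theta_K(f)\uparrow\infty$. Let $\mathcal S$ be the countable family of finite sets $S\subseteq\mathbb N$ that have exactly $(2^L-1)L$ elements, where $L=L(S)=\min S$. Divide each $S$ into successive blocks $S_1<\dots<S_L$, with $S_i$ having $2^{i-1}L$ elements.

Enumerating $\mathcal S$, choose inductively disjoint intervals $J_S=(\alpha_S,\beta_S)$, with $\alpha_S>0$, such that
\[
\sum_SL(S)\beta_S\le1,\qquad \big\|D_{L(S)}(f\one_{J_S})\big\|\ge\tfrac12\theta_{L(S)}(f).
\]
At each step one takes $\beta_S$ small and then obtains $\alpha_S$ from the Fatou property. Next choose mutually disjoint functions $f_{S,i}\ge0$, for $S\in\mathcal S$ and $1\le i\le L(S)$, with $f_{S,i}$ equimeasurable with $f\one_{J_S}$. Define
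\[
h_n=\sum_{(S,i):\,n\in S_i}f_{S,i}.
\]
Each $S$ contributes at most one term to this sum, so $h_n^*\le f$.

We first show that no subsequence $\{h_{n_k}\}$ is Ces\`aro dominated. Given $N$, put $L=n_{N+1}>N$, and let $S\in\mathcal S$ consist of the $(2^L-1)L$ indices that follow $n_N$ in the subsequence. The block $S_i$ ends at position $N+(2^i-1)L\le2^iL$. The mean at that position is therefore at least $\frac12f_{S,i}$. By disjointness,
\[
M\{h_{n_k}\}\ge\frac12\sum_{i=1}^Lf_{S,i}.
\]
The sum is equimeasurable with $D_L(f\one_{J_S})$, so the right side has norm at least $\theta_L(f)/4$. Letting $N\to\infty$ gives $M\{h_{n_k}\}\notin X$.

It remains to prove that $\{h_n\}$ is weakly null. It suffices to show that every subsequence has convex combinations of arbitrarily small norm. Given $R\in\mathbb N$, choose nonempty finite sets $I_1<\dots<I_R$ of its indices such that $\#I_{j+1}\ge R\,2^{m_j}m_j$, where $m_j=\max I_j$. Put $a_n=1/(R\,\#I_j)$ for $n\in I_j$, put $a_n=0$ for other $n$, and write $a(S)=\sum_{n\in S}a_n$.

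Let $S\in\mathcal S$, and let $j$ be the first index with $m_j\ge\min S$. (If there is none, then $a(S)=0$.) Then $S$ misses the earlier sets, $a(S\cap I_j)\le1/R$, and $a(S\cap I_l)\le1/R^2$ for $l>j$, because $\#S\le2^{m_j}m_j$. So $a(S)\le2/R$. The convex combination $h=\sum_na_nh_n$ equals $\sum_{S,i}a(S_i)f_{S,i}$. For $\lambda>0$, the function $x\mapsto(x-\lambda)_+$ is superadditive on $[0,\infty)$, whence
\begin{align*}
\int_0^1(h-\lambda)_+&=\sum_{S,i}\int_{J_S}\big(a(S_i)f-\lambda\big)_+\\
&\le\sum_S\int_{J_S}\big(a(S)f-\lambda\big)_+\le\int_0^1\Big(\frac2Rf-\lambda\Big)_+.
\end{align*}
By (F1), $\|h\|\le2\|f\|/R$. Thus $X$ fails $w$-$oBSP$.
\end{proof}

\subsection{A splitting of bounded sequences}
Truncation and almost orthogonality are the classical tools behind Koml\'os' theorem. We apply them separately to each dyadic layer of the functions, with an estimate that is proportional to the measure of the layer. The layers can then be added without any assumption on $q_X$.

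\begin{lemma}\label{orth}
For $1<r<2$ there are constants $C,\gamma>0$ with the following property. Let $\mu>0$, and suppose that
\begin{equation}\label{hyp}
|d_k|\le2,\qquad\|d_k\|_1\le2\mu,\qquad\Big|\int_0^1d_id_k\Big|\le2^{-k}\mu\quad(i<k).
\end{equation}
Then $\|M_N\{d_k\}\|_r^r\le C\mu N^{-\gamma}$ for every $N$.
\end{lemma}

\begin{proof}
We have $\|\bar d_n\|_1\le2\mu$ and $\|\bar d_n\|_2^2\le(4n+2)\mu/n^2\le6\mu/n$. H\"older's inequality gives
\[
\|\bar d_n\|_r^r\le\|\bar d_n\|_1^{2-r}\|\bar d_n\|_2^{2(r-1)}\le6\mu n^{1-r}.
\]
Also $\|d_k\|_r\le2\mu^{1/r}$. Fix an integer $a$ with $a(r-1)\ge r$. For $j^a\le n<(j+1)^a$,
\[
|\bar d_n|\le b_j:=|\bar d_{j^a}|+j^{-a}\sum_{j^a<k<(j+1)^a}|d_k|,
\]
and $\|b_j\|_r\le(6+2^{a+1})\mu^{1/r}/j$. Therefore
\[
\|M_N\{d_k\}\|_r^r\le\sum_{j\ge\lfloor N^{1/a}\rfloor}\|b_j\|_r^r\le C\mu N^{-(r-1)/a}.\qedhere
\]
\end{proof}

Note that \eqref{hyp} is inherited by subsequences.

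\begin{proposition}\label{split}
Let $X\ne L^\infty$ be monotonically complete with $p_X>1$. Let $\{f_n\}$ be bounded in $X$ and weakly null in $L^1$. Then there are a subsequence $f_{n_k}=y_k+z_k$, a function $g=g^*\in X$ and $\gamma>0$ such that
\begin{enumerate}[$(1)$]
\item $\|z_k\|_1\to0$;
\item $\|M_N\{y_{k_i}\}\|_X\le\|D_{N^{-\gamma}}g\|_X$ for every subsequence $\{y_{k_i}\}$ and every $N$;
\item each $y_k$ lies in $L^\infty$, and $\{y_k\}$ is bounded in $X$ and $\sigma(X,X')$-null.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $1<r<\min\{2,p_X\}$, and let $\gamma$ be given by Lemma \ref{orth}. Write $\tau_mf$ for the truncation $\max\{-2^m,\min\{f,2^m\}\}$. Put $x_{n,0}=\tau_0f_n$ and $E_{n,0}=[0,1]$, and for $m\ge1$ put
\[
x_{n,m}=2^{-m}(\tau_mf_n-\tau_{m-1}f_n),\qquad E_{n,m}=\{|f_n|>2^{m-1}\}.
\]
Then $|x_{n,m}|\le\one_{E_{n,m}}$ and $\tau_kf_n=\sum_{m=0}^k2^mx_{n,m}$. By a diagonal argument we may assume that, for each $m$, $x_{n,m}\to u_m$ weakly in $L^2$ and $|E_{n,m}|\to\pi_m$. Then $|u_m|\le1$, $\|u_m\|_1\le\pi_m$ and $\pi_m\downarrow0$.

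If $m\ge1$ and $s<\pi_m$, then $f_n^*(s)\ge2^{m-1}$ for all large $n$. Hence
\[
\sum_{m\ge0}2^m\one_{(0,\pi_m)}\le1+4\liminf_nf_n^*,
\]
and the right side belongs to $X$ by the Fatou property. By (F3), there are $\eta_m\in(0,1)$ with $\|\one_{(0,\eta_m)}\|_X\le4^{-m}$. With $\mu_m=\min\{1,\pi_m+\eta_m\}$, it follows that
\[
g_0:=\sum_{m\ge0}2^m\one_{(0,\mu_m)}\in X.
\]

We now choose $n_1<n_2<\cdots$ inductively, setting $d_{k,m}=x_{n_k,m}-u_m$ for $m\le k$ and $d_{k,m}=0$ for $m>k$. We take $n_k$ so large that
\[
|E_{n_k,m}|\le\mu_m,\qquad\Big|\int_0^1d_{i,m}d_{k,m}\Big|\le2^{-k}\mu_m\qquad(m\le k,\ i<k).
\]
For each $m$, the sequence $\{d_{k,m}\}_k$ then satisfies \eqref{hyp} with $\mu=\mu_m$. Define
\[
y_k=\sum_{m=0}^k2^md_{k,m}\in L^\infty,\qquad z_k=f_{n_k}-y_k.
\]

$(1)$ We have $z_k=(f_{n_k}-\tau_kf_{n_k})+w_k$, where $w_k=\sum_{m\le k}2^mu_m$. By (F4), $\{f_n\}$ is bounded in $L^r$, so $\varepsilon_k:=\sup_n\|f_n-\tau_kf_n\|_1\to0$. The function $w_k$ is the weak $L^1$-limit of $\tau_kf_n-f_n$ as $n\to\infty$. Thus $\|w_k\|_1\le\varepsilon_k$ and $\|z_k\|_1\le2\varepsilon_k$.

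$(2)$ Fix $\{k_i\}$ and $N$, and let $R_m=M_N\{d_{k_i,m}\}_i$. Then $R_m\le2$ and $M_N\{y_{k_i}\}\le\sum_m2^mR_m$. By Lemma \ref{orth} and Chebyshev's inequality,
\[
R_m^*(s)\le\min\Big\{2,\Big(\frac{C\mu_mN^{-\gamma}}{s}\Big)^{1/r}\Big\}\le C'\sum_{j\ge0}2^{-j/r}\one_{(0,\,2^jN^{-\gamma}\mu_m)}(s),
\]
where $C'$ depends only on $r$. Summing over $m$ gives
\[
\sum_m2^mR_m^*\le C'\sum_{j\ge0}2^{-j/r}D_{2^j}D_{N^{-\gamma}}g_0.
\]
Since $(\sum_m2^mR_m)^{**}\le(\sum_m2^mR_m^*)^{**}$, facts (F1) and (F4) yield $(2)$, with $g$ equal to $g_0$ multiplied by $C'\sum_j2^{-j/r}\|D_{2^j}\|$.

$(3)$ Applying $(2)$ to a subsequence that begins with $y_k$ gives $\|y_k\|_X\le\|g\|_X$. By $(1)$, $\{y_k\}$ is weakly null in $L^1$. Suppose that $\int y_{k_i}w\ge c>0$ for some $w\in X'$ and all $i$. Averaging, we obtain
\[
c\le\frac1n\sum_{i=1}^n\int_{\{|w|\le L\}}y_{k_i}w+\int_{\{|w|>L\}}M\{y_{k_i}\}\,|w|.
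\]
As $M\{y_{k_i}\}\in X$, letting $n\to\infty$ and then $L\to\infty$ gives a contradiction.
\end{proof}

\begin{corollary}\label{reduction}
Let $X$ be monotonically complete with $p_X>1$. To verify any of the three properties in Definition \ref{def}, it suffices to consider those sequences of the relevant type that converge to $0$ in measure.
\end{corollary}

\begin{proof}
Assume that $X\ne L^\infty$. By (F4), a bounded sequence in $X$ has a subsequence that converges weakly in $L^1$. Its limit lies in $X''=X$ and may be subtracted. In all three cases we may thus assume that the sequence is weakly null in $L^1$, and apply Proposition \ref{split}. The sequence $\{y_k\}$ is weakly null in $X$ by (F3), so $\{z_k\}$ is of the same type as $\{f_n\}$. It also tends to $0$ in measure. If $\{z_{k_i}\}$ is Ces\`aro dominated, then so is $\{y_{k_i}+z_{k_i}\}$, by Proposition \ref{split}$(2)$.
\end{proof}

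\subsection{The characterization}

\begin{theorem}\label{main}
For an r.i.\ space $X$ on $[0,1]$, the following are equivalent:
\begin{enumerate}[$(1)$]
\item $X$ has $oBSP$.
\item $X$ satisfies $(B)$, $(T)$ and $(C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(1)$ implies $(C)$. Moreover, $(C)$ implies monotonic completeness. Indeed, if $0\le f_n\uparrow f$ is norm bounded, then the means of any subsequence of $\{f_n^*\}$ increase to $f^*$, so $f^*\in X$. Hence $(1)\Rightarrow(2)$ follows from Propositions \ref{necB} and \ref{necT}.

Assume $(2)$. There is a constant $C$ such that $\theta_K(f)\le C\|f\|$ for all $K$ and $f$. Otherwise we could find $f_j=f_j^*$ with $\|f_j\|\le2^{-j}$ and $\sup_K\theta_K(f_j)\ge j$, and $\sum_jf_j$ would violate $(T)$.

By Corollary \ref{reduction}, it suffices to treat a bounded sequence $\{z_n\}$ that tends to $0$ in measure. Since $|z_n|\le1+|z_n|\one_{\{|z_n|>1\}}$, we may assume that $z_n\ge0$ and that $\varepsilon_n:=|\{z_n\ne0\}|\to0$. We may also assume that $\varepsilon_n>0$. Choose $0<\delta_n\le\varepsilon_n/2$ so small that the decreasing functions
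\[
g_n=z_n^*+D_{2^n}\big(z_n^*\one_{(0,\delta_n)}\big)
\]
form a bounded sequence in $X$. Choose indices with $\varepsilon_{n_{k+1}}\le\delta_{n_k}$ for all $k$. This condition survives passage to a further subsequence, so by $(C)$ we may also assume that $G:=M\{g_{n_k}\}\in X$.

Fix $0<s<1/4$, and let $B_k=\{z_{n_k}>g_{n_k}(s)\}$. There are three kinds of indices $k$.
\begin{enumerate}[$(a)$]
\item If $\varepsilon_{n_k}\le s$, then $|B_k|\le\varepsilon_{n_k}$. Since $\varepsilon_{n_{k+1}}\le\varepsilon_{n_k}/2$, these sets have total measure at most $2s$.
\item If $s<\delta_{n_k}$, then $g_{n_k}(s)\ge z_{n_k}^*(2^{-n_k}s)$, so $|B_k|\le2^{-n_k}s$. These sets have total measure at most $s$.
\item The inequalities $\delta_{n_k}\le s<\varepsilon_{n_k}$ hold for at most one $k$. For that index, $g_{n_k}(s)\ge z_{n_k}^*(s)$ gives $|B_k|\le s$.
\end{enumerate}
Thus, outside a set of measure at most $4s$, we have $z_{n_k}\le g_{n_k}(s)$ for all $k$ simultaneously, and hence $M\{z_{n_k}\}\le G(s)$. This shows that $(M\{z_{n_k}\})^*\le D_4G$. Therefore $\{z_{n_k}\}$ is Ces\`aro dominated.
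\end{proof}

\section{Characterizations by disjoint sequences}

Following \cite{TL,TLG}, call $\rho:X\to[0,\infty]$ a \emph{special modular} if:
\begin{enumerate}[$(M1)$]
\item $\rho(f_n)\to0$ whenever $0\le f_n\le f$, $\rho(f)<\infty$ and $f_n\to0$ a.e.;
\item each sequence with $\sum_n\rho(f_n)<\infty$ has a subsequence that is dominated in $X$;
\item $\rho$ is finite on the closed unit ball.
\end{enumerate}
The norm of a separable space is an example, as is $\int\varphi(|f|)$ on $L^\varphi$. For a disjoint sequence, $M\{f_k\}=\sum_k|f_k|/k$. The disjoint versions of our properties are therefore the following.
\begin{enumerate}
\item[$(D)$] Every norm bounded disjoint sequence in $X$ has a subsequence with $\sum_k|f_{n_k}|/k\in X$ (pointwise sum).
\item[$(D_0)$] The same holds for every norm bounded, $\sigma(X,X')$-null disjoint sequence.
\end{enumerate}
The next lemma is a Kadec--Pe\l czy\'nski type argument; compare the proof of \cite[Theorem 3.6]{DO}.

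\begin{lemma}\label{disj}
Let $X$ admit a special modular, and let $\{z_n\}$ be a bounded sequence in $X$ that tends to $0$ in measure. Then there are a subsequence, a function $h\in X$ and disjoint sets $B_k$ such that $|z_{n_k}|\le h+|z_{n_k}|\one_{B_k}$. Moreover, $\{z_n\}$ has a Ces\`aro dominated subsequence in each of the following cases:
\begin{enumerate}[$(1)$]
\item $X$ satisfies $(D)$;
\item $X$ satisfies $(D_0)$ and $\{z_n\}$ is $\sigma(X,X')$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\|z_n\|\le1$. By $(M1)$ and $(M3)$, there is $\delta_n>0$ such that $\rho(|z_n|\one_A)\le2^{-n}$ whenever $|A|\le\delta_n$. (Otherwise, apply $(M1)$ to offending sets with summable measures.) Let $A_n=\{|z_n|>1\}$, and choose a subsequence with $|\bigcup_{l>k}A_{n_l}|\le\delta_{n_k}$. The sets $B_k=A_{n_k}\setminus\bigcup_{l>k}A_{n_l}$ are disjoint, and
\[
|z_{n_k}|\le1+|z_{n_k}|\one_{A_{n_k}\setminus B_k}+|z_{n_k}|\one_{B_k}.
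\]
By $(M2)$, the middle terms are dominated along a further subsequence. This proves the first assertion and case $(1)$.

In case $(2)$, let $w\in X'$. The sequence $\{z_nw\}$ is weakly null in $L^1$ and tends to $0$ in measure, so $\int|z_nw|\to0$. Thus $\{|z_{n_k}|\one_{B_k}\}$ is $\sigma(X,X')$-null, and $(D_0)$ applies.
\end{proof}

\begin{theorem}\label{modular}
Suppose that $X$ is monotonically complete and admits a special modular.
\begin{enumerate}[$(1)$]
\item $X$ has $oBSP$ if and only if it satisfies $(B)$ and $(D)$.
\item $X$ has $w$-$oBSP$ if and only if it has $X'$-$oBSP$, if and only if it satisfies $(B)$ and $(D_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the presence of a special modular, $w$-$oBSP$ and $X'$-$oBSP$ are equivalent by \cite[Theorem 2.4]{TLG}. The necessity of $(D)$, respectively $(D_0)$, is then immediate, and that of $(B)$ is Proposition \ref{necB}. Sufficiency follows from Corollary \ref{reduction} and Lemma \ref{disj}.
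\end{proof}

A monotonically complete space that is $p$-convex for some $p>1$ satisfies $(B)$ and $(D)$. Hence the assumption $q_X<\infty$ can be removed from \cite[Theorem 2.7(2)]{TLG}. When it does hold, there is a characterization that needs no modular.

\begin{corollary}\label{finiteq}
Let $q_X<\infty$. Then $X$ has $oBSP$ if and only if it is separable, monotonically complete, and satisfies $(B)$ and $(D)$.
\end{corollary}

\begin{proof}
In view of Theorems \ref{main} and \ref{modular}, we need only show that $(T)$ forces separability. For $f\in X$ we have $\theta_1(f)\le\|D_{1/K}\|\,\theta_K(f)$, and $\|D_{1/K}\|\to0$ as $K\to\infty$. So $\theta_1(f)=0$ for every $f$, which means that $X=X_a$.
\end{proof}

We turn to separable spaces that need not be monotonically complete. The extra condition below, and the device of aligning random signs, are in the spirit of the work on norm convergence in \cite{AKS,AS,DSS}.

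\begin{theorem}\label{separable}
Let $X$ be separable. The following are equivalent:
\begin{enumerate}[$(1)$]
\item $X$ has $w$-$oBSP$ (equivalently, $X'$-$oBSP$).
\item $X$ satisfies $(B)$ and $(D_0)$, and $\lim_{s\to0}\|D_sf\|_{X''}=0$ for every $f\in X''$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$. Let $\{f_n\}$ be weakly null in $X$, and apply Proposition \ref{split} in $X''$. Then $y_k\in L^\infty\subseteq X$, and both $\{y_k\}$ and $\{z_k\}$ are weakly null in $X$. By Lemma \ref{disj}, $M\{z_{k_i}\}\in X$ for some subsequence. For each $N$, the function $M\{y_{k_i}\}$ differs from a bounded function by at most $M_N\{y_{k_i}\}$. The norm of the latter in $X''$ is at most $\|D_{N^{-\gamma}}g\|_{X''}$, which tends to $0$. So $M\{y_{k_i}\}\in X$ by (F2).

$(1)\Rightarrow(2)$. Condition $(D_0)$ is clear, and $(B)$ is Proposition \ref{necB}. If the last condition fails, there is $f=f^*\in X''$ with $\|D_sf\|_{X''}\ge c>0$ for all $0<s\le 1$. By the Fatou property, there are $a_k\uparrow\infty$ with $\|D_{4^{-k}}\min\{f,a_k\}\|\ge c/2$. Let $F\ge0$ be equimeasurable with $f$, and let $r_k$ be independent symmetric signs that are independent of $F$. Put $f_k=r_k\min\{F,a_k\}\in X$. For $w\in X'$ we have $Fw\in L^1$, so $\int r_kFw\to0$ and $\int(F-a_k)_+|w|\to0$. Thus $\{f_k\}$ is weakly null.

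Consider any subsequence $\{f_{n_k}\}$. The set $\{r_{n_1}=\dots=r_{n_{2N}}=1\}$ has measure $4^{-N}$ and is independent of $F$. On this set the mean of the first $2N$ terms is at least $\frac12\min\{F,a_N\}$. That mean therefore has norm at least $c/4$. But in a separable space, order convergent means of a weakly null sequence tend to $0$ in norm. This contradicts $(1)$.
\end{proof}

\section{Characterizations in Orlicz and Marcinkiewicz spaces}

Let $\varphi$ be an Orlicz function whose conjugate $\psi(s)=\sup_{t\ge0}(st-\varphi(t))$ is finite. Recall that $\psi$ has the $\Delta_2$-condition if $\psi(2t)\le C\psi(t)$ for some $C$ and all large $t$. As in \cite{TLG}, $\varphi$ has \emph{property $(H)$} if each weakly null sequence in $H^\varphi=(L^\varphi)_a$ has a subsequence that is Ces\`aro dominated in $L^\varphi$.

\begin{theorem}\label{orlicz}
The following are equivalent:
\begin{enumerate}[$(1)$]
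\item $L^\varphi$ has $oBSP$.
\item $L^\varphi$ has $L^\psi$-$oBSP$.
\item $L^\varphi$ has $w$-$oBSP$.
\item $\varphi$ has property $(H)$.
\item $\psi$ has the $\Delta_2$-condition.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of $(1)$--$(4)$ is \cite[Theorem 3.1]{TLG}. By \cite[Theorem 4.2]{KR} and \cite[Proposition 2.b.5]{LT}, condition $(5)$ is equivalent to $p_{L^\varphi}>1$, and also to the existence of $p>1$ and $C,t_0>0$ such that
\begin{equation}\label{growth}
\varphi(t)\le C\lambda^{-p}\varphi(\lambda t)\qquad(t\ge t_0,\ \lambda\ge1).
\end{equation}
So $(3)\Rightarrow(5)$ follows from Proposition \ref{necB}, as it does from \cite[Proposition 3.2]{TLG}.

Assume $(5)$. If $\{f_k\}$ is a disjoint sequence in the unit ball of the Luxemburg norm, then \eqref{growth} gives
\[
\int_0^1\varphi\Big(\sum_k\frac{|f_k|}{k}\Big)\le\varphi(t_0)+C\sum_kk^{-p}\int_0^1\varphi(|f_k|)<\infty.
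\]
Thus $(D)$ holds, as was already observed in \cite{DO}. Theorem \ref{modular} now yields $(1)$.
\end{proof}

\begin{remark}
\begin{enumerate}[$(1)$]
\item This settles the question that follows \cite[Corollary 3.4]{TLG}. Property $(H)$ is the $\Delta_2$-condition on $\psi$, and it does not imply the $\Delta_2$-condition on $\varphi$. For instance, $\varphi(t)=e^t-t-1$ has $(H)$.
\item By \cite[Theorem 4.7]{TLG}, $oBSP$ is equivalent to its hereditary version. So if $\psi\in\Delta_2$, every bounded sequence in $L^\varphi$ has a subsequence all of whose subsequences have means that order converge to one limit. This statement depends only on the joint distribution of the sequence, which can always be realized on $[0,1]$. It therefore holds on every probability space. Hence convergence in probability can be dropped from \cite[Theorem 3.6]{DO}, which answers the question raised there.
\end{enumerate}
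\end{remark}

Now let $\omega\ne0$ be continuous, concave and increasing on $[0,1]$, with $\omega(0)=0$, and put $v(t)=\omega(t)/t$. The Marcinkiewicz space $\mathcal M_\omega$ has the norm $\|f\|=\sup_{0<t\le1}f^{**}(t)/v(t)$. It is monotonically complete.

\begin{theorem}\label{marc}
For $X=\mathcal M_\omega$, each of $oBSP$, $X'$-$oBSP$ and $w$-$oBSP$ is equivalent to
\[
A:=\sup_{K\ge1}\ \limsup_{t\to0}\frac{v(t/K)}{v(t)}<\infty.
\]
\end{theorem}

\begin{proof}
Suppose that $X$ has $w$-$oBSP$. Since $\omega'\in X$, Proposition \ref{necB} and (F4) give $v=P\omega'\in X$. The inequality $\|h\|\ge h^*(t)/v(t)$ shows that $\theta_K(v)\ge\limsup_{t\to0}v(t/K)/v(t)$. So $A<\infty$ by Proposition \ref{necT}.

Conversely, let $A<\infty$, and note that $A\ge1$. With $K=4A$ we get $\omega(t/K)\le\omega(t)/2$ for small $t$. Summing a geometric series gives $\int_0^tv\le C\omega(t)$, that is, $v\in X$. Every $f$ in the unit ball satisfies $f^*\le f^{**}\le v$. This yields $(B)$, by (F4), and $(C)$. It also yields $(T)$, because for each $K$ we have $D_K(f^*\one_{(0,\delta)})\le2Av$ once $\delta$ is small. Apply Theorem \ref{main}.
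\end{proof}

\begin{corollary}\label{weakLp}
For $1<p<\infty$, the space $L^{p,\infty}$ fails $w$-$oBSP$.
\end{corollary}

\begin{proof}
Here $v(t)=t^{-1/p}$, so $v(t/K)/v(t)=K^{1/p}$.
\end{proof}

The space $L^{p,\infty}$ is monotonically complete and $r$-convex for $1<r<p$, and both its Boyd indices equal $p$. In particular it satisfies $(B)$ and $(D)$. Thus the special modular cannot be omitted from Theorem \ref{modular} or from \cite[Theorem 2.7(2)]{TLG}.

\section{Further examples}

The next example answers the question in \cite[Remark 3.5(2)]{TLG}.

\begin{proposition}\label{gamma}
Put $N_j(f)=\int_0^{2^{-j}}f^*$, and let $\Gamma$ be the r.i.\ space with norm $\|f\|=(\sum_{j\ge0}N_j(f)^2)^{1/2}$. Then $\Gamma$ has $BSP$ but fails $w$-$oBSP$.
\end{proposition}

\begin{proof}
The space $\Gamma$ is separable and has the Fatou property. Since $\|\one_{(0,2^{-m})}\|^2=4^{-m}(m+\frac43)$, we have $\|D_{2^i}\|\ge2^i$ for all $i$. So $p_\Gamma=1$, and $w$-$oBSP$ fails by Proposition \ref{necB}.

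Let $\{f_n\}$ be bounded in $\Gamma$. It is uniformly integrable, because $(j+1)N_j(f)^2\le\|f\|^2$. By Koml\'os' theorem, we may assume that the means of all its subsequences converge a.e.\ and in $L^1$ to one function. This function lies in $\Gamma$, and after subtracting it we may assume that it is $0$. The vectors $a_n=(N_j(f_n))_j$ are bounded in $\ell^2$, so after passing to a subsequence $\bar a_n$ converges in $\ell^2$. Since $N_j(\bar f_n)\le\bar a_n(j)$, the tails $\sum_{j>J}N_j(\bar f_n)^2$ tend to $0$ as $J\to\infty$, uniformly in $n$. Also $N_j(\bar f_n)\le\|\bar f_n\|_1\to0$ for each $j$. Hence $\|\bar f_n\|\to0$.
\end{proof}

\begin{remark}
Each condition in Theorem \ref{main} can fail while the other two hold. Let $1<p<\infty$.
\begin{enumerate}[$(1)$]
\item $L^{p,\infty}$ satisfies $(B)$ and $(C)$, as in the proof of Theorem \ref{marc}, but not $(T)$.
\item $L^{p,1}$ is separable with lower index $p$, so it satisfies $(T)$ and $(B)$. It is not reflexive, so it fails $BSP$ and hence, being separable, $oBSP$. Thus it fails $(C)$.
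\item $\Gamma$ satisfies $(T)$ but not $(B)$. A bounded disjoint sequence $\{f_k\}$ in $\Gamma$ tends to $0$ in $L^1$, so the vectors $a_k=(N_j(f_k))_j$ are weakly null in $\ell^2$. Along a subsequence, $\sum_ka_k/k$ converges in $\ell^2$, which gives $(D)$. By Helly's theorem, a bounded sequence of decreasing functions has a subsequence converging a.e.\ to a member of $\Gamma$. So $(C)$ follows from Lemma \ref{disj}.
\end{enumerate}
\end{remark}

Unlike $(B)$ and $(T)$, condition $(C)$ still refers to subsequences. Our last result explains why: even under $(B)$ and $(T)$, deciding $oBSP$ for r.i.\ spaces includes deciding it for arbitrary sequence lattices with the Fatou property.

\begin{proposition}\label{universal}
Let $E$ be a Banach function space on $\mathbb N$ with the Fatou property, whose unit vectors have norm $1$. There is an r.i.\ space $X$ satisfying $(B)$ and $(T)$ such that $X$ satisfies $(C)$ if and only if every bounded sequence in $E$ has a subsequence that is Ces\`aro dominated in $E$.
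\end{proposition}

\begin{proof}
Let $p_j=j+1$. For constants $c_j>0$ and disjoint sets $A_j$ of measure $t_j\le2^{-j}$, put
\[
\nu_j(f)=c_j\sup_{0<t\le1}t^{1/p_j}f^{**}(t),\qquad u_j=c_j^{-1}t_j^{-1/p_j}\one_{A_j}.
\]
Then $\nu_i(u_j)=(c_i/c_j)t_j^{1/p_i-1/p_j}$. Choosing first $c_j$ and then $t_j$ small at the $j$-th step, we arrange that $\nu_i(u_j)\le2^{-i-j}$ for all $i\ne j$. Let $X$ have the norm $\|f\|_X=\|(\nu_j(f))_j\|_E$. It is an r.i.\ space with the Fatou property. Since
\[
|a_j|\le\nu_j\Big(\sum_ia_iu_i\Big)\le|a_j|+2^{-j}\|a\|_\infty,
\]
we have $\sum_ia_iu_i\in X$ exactly when $a\in E$, with equivalence of norms.

The inequality $\nu_j(D_Kf)\le K^{1/p_j}\nu_j(f)$ gives $p_X\ge2$. For fixed $K$, we have $K^{1/p_j}\le2$ for all but finitely many $j$. For each $j$ and $f\in X$, we have $\nu_j(f^*\one_{(0,\delta)})\to0$ as $\delta\to0$, because $\nu_{j+1}(f)<\infty$. Hence $\theta_K(f)\le2\|f\|_X$, and $(T)$ holds.

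If $X$ satisfies $(C)$, then it has $oBSP$ by Theorem \ref{main}. Applying this to functions of the form $\sum_ia_iu_i$ gives the stated property of $E$. Conversely, assume that property, and let $\{f_k\}$ be a bounded sequence of nonnegative decreasing functions in $X$. Along a subsequence, the means of the vectors $(\nu_j(f_k))_j$ are dominated by some $b\in E$. Along that subsequence, $M\{f_k\}(t)\le b_jc_j^{-1}t^{-1/p_j}$ for all $j$ and $t$. So $\nu_j(M\{f_k\})\le2b_j$ for all $j$, and $M\{f_k\}\in X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} S.~V. Astashkin, N.~J. Kalton and F.~A. Sukochev, \emph{Cesaro mean convergence of martingale differences in rearrangement invariant spaces}, Positivity 12 (2008), 387--406.

\bibitem{AS} S.~V. Astashkin and F.~A. Sukochev, \emph{Banach-Saks property in Marcinkiewicz spaces}, J. Math. Anal. Appl. 336 (2007), 1231--1258.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

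\bibitem{Bu} D.~L. Burkholder, \emph{Successive conditional expectations of an integrable function}, Ann. Math. Statist. 33 (1962), 887--893.

\bibitem{DO} F. Delbaen and K. Owari, \emph{Convex functions on dual Orlicz spaces}, Positivity 23 (2019); arXiv:1611.06218.

\bibitem{DSS} P.~G. Dodds, E.~M. Semenov and F.~A. Sukochev, \emph{The Banach-Saks property in rearrangement invariant spaces}, Studia Math. 162 (2004), 263--294.

\bibitem{Ko} J. Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. 18 (1967), 217--229.

\bibitem{KR} M.~A. Krasnosel'skii and Ya.~B. Rutickii, \emph{Convex Functions and Orlicz Spaces}, Noordhoff, 1961.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}, Springer, 1979.

\bibitem{MN} P. Meyer-Nieberg, \emph{Banach Lattices}, Springer, 1991.

\bibitem{Sc} J. Schreier, \emph{Ein Gegenbeispiel zur Theorie der schwachen Konvergenz}, Studia Math. 2 (1930), 58--62.

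\bibitem{TL} M. Tantrawan and D.~H. Leung, \emph{On closedness of convex sets in Banach lattices}, arXiv:1808.06747.

\bibitem{TLG} M. Tantrawan, D.~H. Leung and N. Gao, \emph{The order-type Banach-Saks properties}, arXiv:2010.05255.

\end{thebibliography}

\end{document}
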